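# A Polynomial Kernel for Circular-Arc Vertex Deletion

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the circular-arc vertex deletion problem, one has to turn a graph into a circular-arc graph by removing at most $k$ vertices. We give a randomized polynomial kernel for this problem. Polynomial kernels were known for the subclasses of unit interval graphs, interval graphs, and proper Helly circular-arc graphs. We show that a graph that is not a circular-arc graph, but has no small obstruction, contains a long layered structure, and that every solution has to cut this structure or hit a set of constant size. A marking procedure based on linear algebra then confines an optimal solution to polynomially many vertices.

## 1 Introduction

Assign an arc of a circle to each vertex, and join two vertices when their arcs meet. The graphs obtained in this way are the *circular-arc graphs*. The *circular-arc vertex deletion* problem takes a graph $G$ and an integer $k$, and asks for a *solution*: a set $S$ of at most $k$ vertices such that $G-S$ is a circular-arc graph. The problem is NP-complete [13].

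A *polynomial kernel* is a polynomial-time algorithm that replaces $(G,k)$ by an equivalent instance whose size and parameter are polynomial in $k$. Our result is the following.

**Theorem 1.1.** *Circular-arc vertex deletion has a randomized polynomial kernel. A no-instance is always mapped to a no-instance, and a yes-instance is mapped to a yes-instance with probability $1-2^{-\Omega(|V(G)|)}$.*

Earlier kernels concern subclasses. For unit interval graphs, Fomin et al. [6] gave a kernel with $O(k^{53})$ vertices, which Ke et al. [11] reduced to $O(k^4)$. Agrawal et al. [2] obtained a polynomial kernel for interval graphs. For proper Helly circular-arc graphs, Cao et al. [5] gave parameterized and approximation algorithms, and Agrawal et al. [1] gave a polynomial kernel. Our problem contains interval vertex deletion, as one sees by adding $k+1$ isolated vertices. Related kernels are those for chordal vertex deletion [10] and interval completion [17].

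We follow the outline of [11]: compute a modulator, arrange vertices in layers, pick representatives near the modulator, and deal with the long remaining parts by minimum cuts. A circular-arc graph as a whole has no useful layering, however, and it may have exponentially many maximal cliques.

Our first idea is to layer only the surroundings of one obstruction. We call the resulting structure a *corridor*, and we show that three kinds of corridors suffice. The model for this step is the analysis of shortest obstructions by Cao and Marx [4]. To find a corridor, we study the inclusion order of arcs and their complements. This draws on normalized models [9], flipping [15], circular completions [7], the connections with two-dimensional orders in [16, 19], and Gallai's theorem [8] viewed up to switching, as in [14].

Our second idea is to imitate a corridor by marked vertices without knowing which vertices will be deleted. The imitation fails only in long stretches that avoid the modulator. We prove that once a stretch has been cut, it is disjoint from every stretch that has to be cut later. The cuts can therefore be chosen independently, using the cut-covering lemma of Kratsch and Wahlström [12]. Redundant modulators, and the use of linear algebra for marking, come from [2].

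**Organization.** Section 2 introduces corridors, and Section 3 proves that they exist. Section 4 computes the modulator. Section 5 picks the relevant vertices, and Section 6 builds the kernel. Section 7 contains some remarks.

## 2 Corridors

We write $u\perp v$ if $u$ and $v$ are distinct and nonadjacent. A vertex *distinguishes* $u$ and $v$ if it is in relation $\perp$ with exactly one of them. In a *model* of a circular-arc graph, arcs are closed and have distinct endpoints. The *left* endpoint of an arc comes first clockwise. Models can be found in linear time [15]. An *obstruction* is a vertex set, not necessarily minimal, that does not induce a circular-arc graph.

We use a large absolute constant $r$, which is fixed after all other constants. *Bounded* means at most a constant that does not depend on $r$. A graph is *clean* if it has no obstruction with at most $r$ vertices.

### Frames and bridges

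We consider vertices with two colors, $U$ and $W$. There are three kinds of rules for when $x$ *steps* to $y$.

1. The colors differ and $x\perp y$.
2. The colors differ and $x\perp y$, or both have color $U$ and they are adjacent.
3. The colors are $U,W$ and $x\perp y$, or the colors are $W,U$ and $x\not\perp y$.

A *walk* is a sequence of colored vertices in which each steps to the next.

In kinds 1 and 3, a *bead* is a pair $(u,w)$ of colors $U,W$ with $u\perp w$. Its *trace* in a model is the closed arc from the right endpoint of $w$ to the left endpoint of $u$. In kind 2, a bead is a vertex of color $U$, and its trace is its arc.

Consider kinds 1 and 2. Two walks or beads *touch* if they share a colored vertex or are joined by a step. The *footprint* of a walk is the union of the traces of its beads, which in kind 1 are its pairs of consecutive vertices. In kind 2 we also include, for every subwalk $u,w,u'$ with $w$ of color $W$, the arc between $u$ and $u'$ that avoids $w$.

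**Proposition 2.1.** *In kinds 1 and 2, the footprint of a walk is connected, and every bead whose trace meets it touches the walk.*

*Proof.* Connectedness is immediate. In kind 1, cut the circle at a common interior point of the traces of $(u,w)$ and $(u',w')$. Then $u$ precedes $w$, and $u'$ precedes $w'$. Whichever of $u,u'$ ends first precedes both $w$ and $w'$. In kind 2, an arc that meets the added arc between $u$ and $u'$, but meets neither $u$ nor $u'$, avoids $w$. ∎

In kind 3, a *ladder* is a sequence of beads $(u_i,w_i)$ such that consecutive beads are completely adjacent and $u_{i+2}\perp w_i$. We also view it as the walk $u_1,w_1,u_2,w_2,\dots$. Its $i$th *bit* in a model records whether $u_{i+1}$ covers the trace of $(u_i,w_i)$.

**Proposition 2.2.** *The bits of a ladder alternate in every model.*

*Proof.* Two consecutive beads induce a four-cycle, so each vertex of one covers exactly one of the two gaps of the other. By the cyclic order of the four arcs, $u_{i+1}$ covers the trace of bead $i$ if and only if $u_i$ does not cover the trace of bead $i+1$. Both $u_i$ and $u_{i+2}$ avoid $w_i$, so they cover the same gap of bead $i+1$. ∎

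A *frame* is a bounded vertex set $J$ with the following data.

* In kinds 1 and 2, it has four designated beads: a *source*, a *sink*, and two *anchors*. In every model of $J$, the traces of the anchors separate the trace of the source from that of the sink. A *bridge* is a walk from the source to the sink that touches neither anchor.
* In kind 3, it has a source and a sink, each consisting of two completely adjacent beads, and a parity. In every model of $J$, the bits of the source and the sink contradict alternation along a ladder whose number of beads has that parity. A *bridge* is a ladder of that parity from the source to the sink.

By the two propositions, a frame together with a bridge is an obstruction. Whether $J$ is a frame depends only on the subgraph it induces.

### Layers

A *corridor* in a graph $F$ consists of a kind, disjoint vertex sets $U$ and $W$, and a *layer* $\ell(v)\in\{-c-1,\dots,m+c+1\}$ for each $v\in N=U\cup W$, where $c$ is bounded. The set $W$ is a clique, and so is $U$ unless the kind is 2. Let $L$ be the digraph of steps on $N$, and let $N[i,j]$ be the union of layers $i$ to $j$. We require the following.

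* **(C1)** If $x$ steps to $y$ in $L$, then $\ell(y)\le \ell(x)+1$.
* **(C2)** For each vertex outside $N$, its non-neighbors in $N[-c,m+c]$ form the empty set or a whole color class of $N[-c,m+c]$. In kind 2 it has no non-neighbor of color $W$ there.
* **(C3)** Each layer $0,\dots,m$ contains a bead. If $x,y\in N[0,m]$ and $|\ell(x)-\ell(y)|\le1$, then $L$ has a path of length at most $c$ from $x$ to $y$.

Reversing the layers, and exchanging the colors in kind 3, gives a corridor again.

By (C1), adjacency between distant layers depends only on the colors and on which layer is higher. With (C2), a vertex that distinguishes two equally colored vertices of $N[-c,m+c]$ lies in $N$, within one layer of the range they span.

A *thread* is a path in $L$ on which no vertex steps to a later vertex other than its successor. A walk is *steady* if it never falls more than a bounded number of layers below a layer it has reached. By (C3), a shortest path to a higher layer is a steady thread with boundedly many vertices per layer. In kind 3, a walk of $L$ is a ladder, up to its first and last vertices, exactly when no vertex steps to the one three places later. Every thread of kind 3 is a steady ladder, because later vertices step back to earlier ones.

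A *gauge* consists of three vertices of $U$ and, unless the kind is 2, three vertices of $W$. They lie in $N[0,m]$ and are pairwise at least three layers apart.

**Proposition 2.3.** *Let $x\in N[-c,m+c]$. Give a vertex $y$ of $F$ a color. If $x$ steps to $y$ but no vertex of some gauge does, then $y$ belongs to $N$ and has that color there. The same holds with all steps reversed.*

*Proof.* Either $y$ distinguishes $x$ from a gauge vertex of the same color, or the kind is 2 and $y\perp x\in W$. Hence $y\in N$. In kinds 1 and 3, its color is forced because both classes are cliques. In kind 2, it is forced by adjacency to the gauge, since $y$ is joined in $L$ to at most one gauge vertex. ∎

**Lemma 2.4.** *In kinds 1 and 2 there is a bounded $b$ with the following property. Suppose that $j-i\ge b$ and that $N[i-2b,j+2b]\subseteq N[0,m]$ has a model. Let $e_1$ and $e_2$ be beads at layers $i-b$ and $j+b$.*

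1. *One of the two arcs between the traces of $e_1$ and $e_2$ contains the traces of all beads of $N[i,j]$, and is covered by the footprint of a walk of $L$.*
2. *Any two walks in $N[i,j]$ from layer $i$ to layer $j$ touch.*

*Proof.* The beads of $N[i,j]$ are joined by walks that touch neither $e_1$ nor $e_2$, so their traces lie in one such arc $\Sigma$. Take a walk $P$ as in (2), and extend it to $e_1$ and $e_2$ by (C3). Split the extended walk at a bead of $P$. The footprint of the first part avoids the trace of $e_2$, and that of the second part avoids the trace of $e_1$. Together they therefore cover $\Sigma$. A bead in the middle layer thus touches the extended walk. It is too far from the extensions, so it touches $P$. ∎

A *block* is a vertex set $E$ partitioned into a class $E_1$ and a clique $E_2$, such that the non-neighbors in $E$ of each outside vertex form $\emptyset$, $E_1$, or $E_2$. The last option is allowed only if $E_1$ is a clique.

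**Lemma 2.5.** *Let $E$ be a block.*

1. *Let $P\subseteq E$ be a thread with at least ten vertices. Suppose that another such thread $P'$ lies outside $E$, and that one of $P,P'$ has no step to the other. Then every vertex that prolongs $P$ to a longer thread lies in $E$.*
2. *Every thread has only boundedly many vertices in $E$, or only boundedly many outside $E$.*

*Proof.* (1) Suppose that $e\notin E$ prolongs $P$ at its end $t$.

In kind 1, $t$ is the only non-neighbor of $e$ on $P$. So the rest of $P$ lies in the class not containing $t$, and that class is not a clique. Then $t\in E_2$, contrary to the definition of a block.

In kinds 2 and 3, some vertex of $P'$ is nonadjacent to exactly one color of $P$. Hence the colors partition $P$ in the same way as the classes. But $e$ distinguishes $t$ from every other vertex of $P$ of the same color. So there is no such vertex, which means that the kind is 2 and $t\in W$. Now $e$ has non-neighbors in both classes, a contradiction.

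(2) The thread crosses the boundary of $E$ boundedly often. Otherwise we could choose many well-spaced crossings with the same direction and the same colors. Their inner ends would have pairwise different neighborhoods among their outer ends, whereas a block allows only two. If both sides were large, the thread would thus have a long maximal subpath inside $E$ and a long subpath outside, contradicting (1). ∎

Changing a bridge of kind 3 might change its parity. The next lemma controls this.

**Lemma 2.6.** *In kind 3, let $\rho$ be a steady ladder from layer $0$ to layer $m$ with boundedly many vertices per layer. Let $P$ be a steady ladder that crosses all but boundedly many layers. Then one of the following holds.*

1. *Some obstruction consists of boundedly many vertices together with the vertices of $P$ in a bounded range of layers.*
2. *Some ladder has the same first two beads, last two beads, and parity as $\rho$, and follows $P$ except in bounded initial and final parts.*

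*Proof.* We *splice* steady ladders $A$ and $B$ at layer $t$ as follows. Follow $A$ until it reaches layer $t$, move to $B$ in that layer by (C3), and continue along $B$. While some vertex $x$ steps to the vertex $y$ three places later, delete the two vertices between them. Here $x$ is not in the remaining part of $B$, and $y$ is not in the remaining part of $A$. By (C1) and steadiness, all deletions occur within boundedly many layers of $t$. The result is a steady ladder.

Splice $\rho$ and $P$ at a sufficiently large bounded layer $t_0$. Let $\rho_t$ be the splice of the result and $\rho$ at layer $t$. Consecutive ladders in the sequence $\rho,\rho_{t_0},\rho_{t_0+1},\dots$ differ only in a bounded range of layers, and share two consecutive beads before and after this range. Unless (1) holds, the differing parts and these beads have a common model. The two ladders then have the same parity, by Proposition 2.2. Stopping boundedly many layers before $m$ gives (2). ∎

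Finally, we need a witness that a corridor ends. Fix a vertex set $M_0$. A *cap* at the upper end consists of a vertex $q$ and a bounded walk $t_0,\dots,t_h$ that starts in layer $m$ and may leave $N$. No vertex of $N$, except in boundedly many layers at the two ends, steps to any $t_i$. Moreover, one of the following holds.

* **(a)** $q\in M_0\setminus N$, and $q$ distinguishes $t_h$ from every vertex of its color in $N[-c,m+c]$.
* **(b)** The kind is 1, $q\not\perp t_h$, and $q\perp x$ for every $x\in N[0,m]$ of the color of $t_h$.
* **(c)** The kind is 3, $t_h$ has color $W$, $q\perp t_h$, and $q\not\perp w$ for every $w\in W$.

Caps at the lower end are defined by reversal.

**Theorem 2.7.** *Let $F$ be a clean graph that is not a circular-arc graph. Let $M_0$ contain more than $r$ vertices of every obstruction of $F$; for example, $M_0=V(F)$. In polynomial time we can find a corridor with caps at both ends, a frame of the same kind, and a bridge $\rho$ in $L$. The bridge runs steadily from layer $0$ to layer $m$ and has boundedly many vertices per layer. In kinds 1 and 2, the anchors touch no walk of $L$.*

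## 3 Finding a corridor

This section proves Theorem 2.7. Universal vertices do not affect membership in the class and satisfy (C2), so we discard them.

For $X\subseteq V(F)$, let $X^\perp=\{v: v\perp x\text{ for all }x\in X\}$. The *elements* of $F$ are the sets $v^-=\{v\}^\perp$ and $v^+=\{v\}^{\perp\perp}$, ordered by inclusion. They are nonempty. The *mirror* $\bar e=e^\perp$ exchanges $v^+$ and $v^-$ and reverses inclusion. We have $a\in e$ if and only if $a^+\subseteq e$, and $u\perp v$ if and only if $u^+\subseteq v^-$. Since $e\cap\bar e=\emptyset$,

$$\text{no element is comparable with both } e \text{ and } \bar e. \tag{1}$$

For an element $s$, define a graph $\Gamma_s$ on the other elements: $e$ and $f$ are adjacent if an odd number of the three pairs in $\{s,e,f\}$ are comparable. Say that $e$ is on *side* 1 if it is comparable with $s$, and on side 0 otherwise. To *switch* a graph at a set is to complement all pairs with exactly one member in the set. Thus $\Gamma_s$ is the comparability graph switched at side 1. We regard $s$ as an isolated vertex on side 0.

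**Lemma 3.1.** *Every bounded set of elements has a bounded* certificate *$J\subseteq V(F)$ with the following property. Each model of an induced subgraph containing $J$ yields arcs $I(e)$ for these elements, with distinct endpoints and the same inclusion order. The arc $I(e)$ contains the arcs of the vertices in $e$ and avoids those of the vertices in $\bar e$.*

*Proof.* For each element $e=v^\pm$, put $v$, a vertex of $e$, and a vertex of $\bar e$ into $J$. Whenever $e\not\subseteq f$, add $a\in e$ and $b\in\bar f$ with $a\not\perp b$. Now recompute the elements in the induced subgraph. Memberships and inclusions persist, because they are universal statements about $\perp$. Non-inclusions persist by the choice of $J$.

Remove from the circle the arcs of the vertices in $\bar e$. The arcs of the vertices in $e$ lie in one component of the remainder, because one of $e,\bar e$ is $v^+$, whose arcs all meet that of $v$. Let $I(e)$ be this component. Clearly $e\subseteq f$ implies $I(e)\subseteq I(f)$. Conversely, if $I(e)\subseteq I(f)$, then $e\subseteq\bar f^\perp=f$. Shrink the arcs slightly, those of smaller elements more, to make the endpoints distinct. ∎

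Three arcs contain an even number of nested pairs exactly when their left endpoints and their right endpoints have the same cyclic order. This is seen by checking the five partial orders on three points. So, in the setting of Lemma 3.1, $\Gamma_s$ is the inversion graph of the two endpoint orders read from $s$. In particular it is a permutation graph, and the order of left endpoints orients its complement transitively. As $F$ is clean, *every bounded induced subgraph of every $\Gamma_s$ is a permutation graph.*

A *hole* is an induced cycle of length at least four.

**Lemma 3.2.** *If a set of elements is closed under mirroring and its comparability graph connects some $e$ to $\bar e$, then this graph has a hole of length at least six.*

*Proof.* Call $f$ and $g$ orthogonal if $f\subseteq\bar g$. A shortest path from $e$ to $\bar e$ goes alternately up and down. Replacing its local maxima by their mirrors gives an odd closed walk in the orthogonality graph, after adding the pair $e,\bar e$ if necessary.

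Take a shortest odd cycle $g_1,\dots,g_t$ of that graph. If $g_i\subseteq g_j$ with $i\ne j$, then $g_i$ is orthogonal to both $g_{j-1}$ and $g_{j+1}$, which is impossible. If $\bar g_j\subseteq g_i$, then both $g_{j-1}$ and $g_{j+1}$ lie in $g_i$, which is now impossible too. Hence the $g_i$ and their mirrors induce a cycle of length $2t$. ∎

For a minimal element $z$, the graph $\Gamma_z$ is the comparability graph of the following order. Put $e\prec f$ if they are on the same side and $e\subsetneq f$, or if $e$ is on side 1, $f$ is on side 0, and $f\not\subseteq e$.

**Lemma 3.3.** *If $z$ is minimal and $\Gamma_z$ is a permutation graph, then $F$ is a circular-arc graph.*

*Proof.* The order $\prec$ has dimension at most two. Choose injections $\lambda,\mu$ into $(0,1)$ such that $e\prec f$ exactly when $\lambda(f)<\lambda(e)$ and $\mu(e)<\mu(f)$. Add 1 to $\mu$ on side 1, and set $\lambda(z)=\mu(z)=0$. Checking the sides shows that $e\subseteq f$ exactly when
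$$\lambda(f)\le\lambda(e)+j\quad\text{and}\quad\mu(e)+j\le\mu(f)\quad\text{for some integer }j.$$
Read $\lambda$ and $\mu$ modulo one. The description has three consequences.

* An antichain has the same cyclic order under $\lambda$ and under $\mu$.
* The elements incomparable with a fixed element form an order of dimension at most two.
* If $f\subsetneq e$ and $g$ is incomparable with both, then $\lambda(g)$ is not on the arc from $\lambda(e)$ to $\lambda(f)$, and $\mu(g)$ is not on the arc from $\mu(f)$ to $\mu(e)$.

Consider the two systems of open arcs $(\lambda(e),\lambda(\bar e))$ and $(\mu(\bar e),\mu(e))$. By (1) and the third fact, both respect every inclusion of elements. By the first fact, if incomparable $e,f$ are nested in one system, they are nested the opposite way in the other.

Color a pair of elements red if it is comparable, blue if it is incomparable but nested, and green otherwise. No triangle has all three colors, by transitivity in the two systems. By Gallai's theorem on such colorings [8], some color does not form a connected spanning graph. Green does, by (1) applied to the arcs.

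If red is disconnected, call its components *parts*. Each part has dimension at most two, so by Lemma 3.2 it is disjoint from its mirror. Represent the pairs of mirror parts by pairwise crossing chords.

Otherwise, let the parts be the blue components. By transitivity in the two systems, an element outside a part has the same relation to all its members. Some outside element is comparable with them, so (1) shows that the part is disjoint from its mirror. The mirror of any member is then incomparable with the whole part, which therefore has dimension at most two. Choose one representative from each part, consistently with mirroring, and take their chords in the first system.

In both cases, replace the two ends of each chord by two linear orders realizing one of its parts, and give the mirror part the complementary arcs. This represents the inclusion order with mirrors as complements. The open arcs of $u^+$ and $v^+$ are disjoint exactly when $u^+\subseteq v^-$, that is, when $u\perp v$. ∎

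We use the following form of Gallai's list [8]. A *fan* consists of an induced path $y_0,\dots,y_n$ and two vertices $c_1,c_2$, possibly equal. They are adjacent to the whole path, except that $c_1$ misses $y_0$ and $c_2$ misses $y_n$. With finitely many exceptions, a minimal graph whose complement has no transitive orientation is one of the following.

1. A hole, or the complement of an odd hole.
2. A fan with one more vertex, adjacent only to $c_1$ and $c_2$.
3. The complement of a fan in which $n$ is even if $c_1,c_2$ are adjacent, and odd otherwise.

### The case of a hole

Suppose that some $\Gamma_s$ has a hole of length at least six, and let $Y=y_0\cdots y_{n-1}$ be a shortest one. Its length grows with $r$. Call an element *major* if it is adjacent to all of $Y$, and *local* if it is not major and has a neighbor on $Y$.

Recall that an *asteroidal triple* consists of three vertices, any two of which are joined by a path avoiding the closed neighborhood of the third. No bounded induced subgraph of $\Gamma_s$ contains one.

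The neighbors on $Y$ of a local element $e$ lie among three consecutive vertices. Indeed, by minimality, consecutive neighbors are at most $3$ or at least $n-2$ apart. If all these distances were at most $3$, a non-neighbor $y_i$ would give the asteroidal triple $y_{i-6},y_i,y_{i+6}$. The index $i$ of the middle of the three vertices is the *position* of $e$.

Every neighbor $f$ of $e$ has a neighbor among $y_{i-3},\dots,y_{i+3}$, since otherwise $y_{i-3},f,y_{i+3}$ is asteroidal. Every major element is adjacent to $e$, since otherwise $y_{i-3},e,y_{i+3}$ is asteroidal. Thus adjacent local elements have nearby positions, and *every nonlocal element is adjacent to all local elements or to none*. We call two positions *far* if their cyclic distance exceeds 20.

Below we define colored vertices with positions. Steps will join only nearby positions, and nearby vertices will be joined by bounded walks. We then take a long range of positions, leave sufficiently wide bounded margins, and group consecutive positions into layers. This gives (C1), (C3), and the walk $\rho$.

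**Case 1: each side contains two far local elements.**

We first show that the mirror of a local element $e$ is local, near $e$, and on the other side. Suppose that $x,x'$ are local elements of the other side, far from $e$ and from each other. They are comparable with $e$, and hence incomparable with $\bar e$. If $\bar e$ were on the side of $e$, it would be adjacent to $x$ and $x'$, hence major, hence comparable with $e$. So $\bar e$ is on the other side, and it is adjacent to $e$ but not to $x$, as claimed. This argument applies to all but boundedly many elements of $Y$. Both sides thus occur almost everywhere, and so it applies to every local element.

Far local elements are comparable exactly when their sides differ. The direction is always the same, because $e\subseteq x\subseteq e'$ is impossible for far $e,e'$ on one side. Call the local elements of the lower side *short* and the others *long*. A nonlocal element is comparable with exactly one of these two families. By transitivity, it lies above all short elements or below all long elements.

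Let $U=\{v:v^+\text{ is short}\}$ and $W=\{v:v^-\text{ is short}\}$, with steps of kind 2. No long element lies below a short one, so $W$ is a clique. The preceding paragraph gives (C2) and shows that steps join nearby positions.

It also shows that every vertex in a short element $e$ belongs to $U$ and lies near $e$. If $e=v^\pm$, such a vertex equals $v$ or steps to $v$. For adjacent local elements $e$ and $f$, the short members of $\{e,\bar e\}$ and $\{f,\bar f\}$ are not orthogonal, so they contain equal or adjacent vertices. Hence nearby vertices are joined by bounded walks.

Cut this ring at any of its vertices $x$. One of $s,\bar s$ lies below all long elements, and any vertex $a$ in it is the first anchor. A vertex $u^*\in U$ near $x$, outside the corridor, is the second. The frame consists of $a$ and bounded walks from the sink to $u^*$ and from $u^*$ to the source. The first walk does not touch the source, the second does not touch the sink, and neither touches $a$. By Proposition 2.1, $u^*$ lies between the source and the sink once the circle is cut at $a$.

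The resulting obstruction contains more than $r$ vertices of $M_0$, so one of them is on the ring. Repeat the construction with this vertex as $x$. Walks from the two ends toward $x$ are then caps of form (a).

**Case 2: the local elements of one side lie in a bounded range of positions.**

Call these elements *exceptional*; there may be none. Call a local element *plain* if it is far from all exceptional ones. Distinct plain elements are comparable exactly when they are adjacent. Given a long range of plain elements, any element that is not local and in or near this range lies above all of them, lies below all of them, or is incomparable with all of them.

Give $v$ color $U$ if $v^+$ is plain, and color $W$ if $v^-$ is plain. For the moment a vertex may receive both colors, in which case we treat it as two colored vertices. We use steps of kind 1. These join nearby positions, and (C2) follows from the preceding paragraph and (1).

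For a nonexceptional local element $e$, choose a far plain element $e'$ and vertices $a_e\in e\setminus e'$ and $b_e\in\bar e\setminus\bar e'$. The elements $a_e^+$ and $b_e^-$ are comparable with $e$ but not with $e'$, so they are local and near $e$. If $e\subseteq f$, then $a_e\perp b_f$. Hence, away from the exceptional elements, nearby colored vertices are joined by bounded walks.

One element $s^*\in\{s,\bar s\}$ is incomparable with all nonexceptional local elements. If $s$ does not qualify, then $\bar s$ is major, so in either case $Y$ is a hole of $\Gamma_{s^*}$. For a plain $e'$, choose $a\in s^*\setminus e'$ and $b\in\bar s^*\setminus\bar e'$. The elements $a^+$ and $b^-$ are comparable with $s^*$, so they are nonlocal or exceptional. They are incomparable with $e'$, and hence with all plain elements. The bead $(a,b)$ is the first anchor.

*Suppose that no vertex has both colors.* If $u\perp u'$ for two vertices of $U$ in the corridor, then $u'^-$ is comparable with $u^+$ but not with $u'^+$. It is therefore plain and near $u^+$, a contradiction. So $U$ is a clique, and likewise $W$.

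Cut the ring at the exceptional elements or, if there are none, at a vertex of $M_0$ as in Case 1. Take a plain $y^*\in Y$ in the margin, and let $(a_{y^*},b_{y^*})$ be the second anchor. The source and the sink are the beads of elements $y',y''\in Y$ in layers $0$ and $m$. The frame consists of these four beads and a certificate for $s^*$ and the short subpath of $Y$ from $y''$ through $y^*$ to $y'$.

This subpath is induced in the inversion graph. So the left endpoint of $I(y^*)$ lies between those of $I(y')$ and $I(y'')$, when read from $I(s^*)$. Each of these four left endpoints lies in the trace of the corresponding bead. Hence the anchors separate the source from the sink.

If there is no exceptional element, we have caps of form (a). Otherwise, follow $Y$ from an end of the corridor to the first element $y$ adjacent to an exceptional element $g$. The beads of the elements passed form a walk. The element $g$ is incomparable with $y$ and comparable with all plain elements. By mirror symmetry, assume that it lies below them. Choose $q\in g$ and $t\in\bar y$ with $q\not\perp t$. Then $t\perp a_y$, no $u\in U$ has $u\perp t$, and $q\perp w$ for all $w\in W$. Ending the walk with $a_y,t$ gives a cap of form (b).

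*Suppose that some vertex $v$ has both colors.* By (1), there is no exceptional element. If $v^+\subseteq w^-$ with $w^-$ plain, then $w^+$ is comparable with $v^-$ but not with $w^-$, so it is plain too. By this argument, its mirror image, and connectivity, every colored vertex has both colors. Exchanging the colors is an automorphism of the graph of steps. The two copies of a vertex cannot be at bounded distance, since Lemma 3.2 would then give a bounded hole of length at least six.

Cut the ring at the two copies of a vertex $x$, obtaining two long arcs. Apart from margins, the automorphism maps each arc into one of the two. If it mapped an arc into itself, it would exchange its ends, and some vertex along the arc would be near its image. So it exchanges the arcs. Take one of them as the corridor. Its color classes are disjoint, and they are cliques by the argument above.

The second anchor is $(b,a)$. If $(u,w)$ is the source, let the frame consist of $a$, $b$, and a bounded walk from the sink to $(w,u)$. The vertices $u,w,a,b$ induce a four-cycle, so the anchors separate the traces of $(u,w)$ and $(w,u)$. They therefore separate the source from the sink. Choosing $x\in M_0$ as before gives caps of form (a).

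### The remaining case

Now no $\Gamma_s$ has a hole of length at least six. Take a minimal element $z$. By Lemma 3.3, the comparability graph $\Gamma_z$ contains a large graph from Gallai's list. The first form is excluded, because comparability graphs are perfect. In the second form, let $s$ be the extra vertex. Switching at $\{c_1,c_2\}$ shows that $\Gamma_s$ has a long hole, formed by the fan and possibly $z$.

So the complement of $\Gamma_z$ contains a fan of the third form. After reversing the path if necessary, $y_i\prec y_j$ whenever $j\ge i+2$.

In a transitive orientation, an edge $xy$ *forces* the direction of an edge $x'y$ when $x$ and $x'$ are nonadjacent. Directions therefore alternate along the path. The two end edges of the path and the edges at $c_1,c_2$ also force one another, by chains that use only five path vertices at each end. By the parity of $n$, this closes a contradictory chain.

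For an element $e$ outside the fan, let $i$ be the last index with $y_i\prec e$, and $j$ the first with $e\prec y_j$, allowing infinite values. We may assume that

$$j-i\ge20\quad\text{implies}\quad i,j\notin[20,n-20]. \tag{2}$$

To see this, suppose that $i$ violates (2); the case of $j$ is symmetric. The edge $y_iy_{i+1}$ forces $ey_{i+1}$. If $j\le n$, this forces $ey_{j-1}$ and then $y_jy_{j-1}$. Otherwise it forces $c_2y_{i+1}$ when $e$ and $c_2$ are nonadjacent, and it successively forces $ey_n$, $ec_2$, and $y_2c_2$ when they are adjacent. In all cases we obtain a shortcut across the contradictory chain. One of the two resulting closed chains is contradictory, and each omits at least two path vertices. We restart with a smaller graph from Gallai's list.

Switch the complement of $\Gamma_z$, including the vertex $z$, at $\{c_1,c_2,z\}$. The fan, possibly with $z$, becomes a hole $C$. This graph is also a switching of the incomparability graph of the elements. So $C$ splits into two *camps*: two elements of one camp are incomparable exactly when they are consecutive on $C$, and two elements of different camps are comparable exactly when they are consecutive. Both camps are nonempty, because the complement of a long hole is not a comparability graph.

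A *run* is a maximal subpath of $C$ within one camp. Its elements can be numbered so that $f_i\subsetneq f_j$ for $j\ge i+2$. Side 1 is closed downward under $\prec$, so all but boundedly many elements of $C$ lie in at most two runs. The *middle* of a run omits sufficiently many, but boundedly many, elements at both ends.

**The corridor of a long run.** Say that $e$ has *position* $i$ if $f_i\subseteq e\subseteq f_{i+24}$, choosing one such $i$. By (2) and transitivity, every element without a position in or near the middle lies above all elements positioned in the middle, lies below all of them, or is incomparable with all of them.

Let $U$ and $W$ consist of the vertices $v$ for which $v^+$, respectively $v^-$, is positioned in the middle. These elements have a common lower bound and a common upper bound, so $U$ and $W$ are disjoint cliques. Use steps of kind 3, and let layers increase as positions decrease. Then (C1) and (C2) hold.

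Choose $a_i\in f_i$ and $b_{i+1}\in\bar f_{i+1}$ with $a_i\not\perp b_{i+1}$. In the middle, $a_i\in U$ and $b_i\in W$ have positions near $i$, and $a_{i-2}\perp b_i$. We also have $a_{i+1}\not\perp b_i$. Otherwise the ordered pairs
$$(f_{i-1},f_i),\ (f_{i-1},b_i^-),\ (f_{i-1},a_{i+1}^+),\ (f_{i+2},a_{i+1}^+),\ (f_{i+2},f_{i+1})$$
would form a forcing chain that contradicts alternation in a bounded subgraph. So the beads $(a_i,b_i)$, in decreasing order, form a ladder $\rho$. Every vertex of the corridor steps to a nearby earlier vertex of $\rho$, and is stepped to by a nearby later one. This gives (C3).

Apply Lemma 3.1 to $z$ and a few elements around $f_i$. The bit between beads $i+1$ and $i$ says which of the overlapping arcs $I(f_i)$ and $I(f_{i+1})$ starts first. The left endpoint of $I(z)$ is not between theirs, because $z$ has the same relation to $f_{i-2}$ and $f_{i+3}$. So this bit gives the direction of the edge $f_if_{i+1}$ in the transitive orientation by left endpoints.

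**Only one run is long.** Suppose that there are two, $R$ and $R'$. The element of $C$ just beyond the smallest element $f$ of $R$ contains both $f$ and the middle of $R'$. By (1), $\bar f$ lies below no middle element of $R'$. Dually, the mirror of the largest element of $R$ lies above no middle element of $R'$.

The mirror of any element of $R$ is incomparable with almost all of $R$. By (2), it is comparable with all but boundedly many middle elements of $R'$. Consecutive mirrors are incomparable. So the mirrors of $R$ pass monotonically, in bounded steps, through all middle positions of $R'$.

The same holds with $R$ and $R'$ exchanged. Hence only boundedly many mirrors share a position or fall outside the middle of $R'$. Apart from bounded end parts, the ladder of $R$, reversed and with its colors exchanged, is therefore a steady ladder through the corridor of $R'$, with boundedly many vertices per layer. By Lemma 2.6 and cleanness, we can reroute the ladder of $R'$ along it, keeping its ends and its parity.

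The two ladders now share everything except bounded end parts. Take a model of these end parts, the adjoining beads, and a certificate for $z$ and the bounded remainder of the fan. Since the closed forcing chain is contradictory, the end bits of exactly one of the two ladders violate alternation. But a ladder violates alternation exactly when the common middle part does. This is a contradiction.

**Frame and caps.** With a single long run, take the end beads of $\rho$ and a certificate for $z$ and the bounded remainder of the fan. The contradictory chain shows that this is a frame with bridge $\rho$.

For the upper cap, let $f_0$ be the smallest element of the run, and let $g$ be the next element of $C$. It contains $f_0$ and is incomparable with the middle. Choose elements $f',f''$ of the run, incomparable with $g$, that lie respectively below and above all elements defining the corridor. Take $t\in\bar g\setminus\bar f'$ and $q\in g\setminus f''$. Continue $\rho$ through the vertices $a_i,b_i$ down to $a_0$, and then step to $t$. Together with $q$, this is a cap of form (c). The lower cap is its mirror image.

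All these constructions take polynomial time. This completes the proof of Theorem 2.7. ∎

## 4 The modulator

We assume $k\ge1$. The first lemma uses iterative reweighting, as in [3].

**Lemma 4.1.** *Given $G$, $k$, and $T\subseteq V(G)$, in polynomial time we can either conclude that no solution avoids $T$, or find $O(k^2)$ vertices outside $T$ whose deletion leaves a circular-arc graph.*

*Proof.* While there is an obstruction with at most $r$ vertices, delete its vertices outside $T$. We reject if it has none, or if this happens $k+1$ times. The graph is now clean.

Give weight zero to $T$ and weight one to all other vertices. We repeat the following attempt on the clean graph. Let $\mu$ be the current total weight, let $\lambda=\mu/(4k)$, and let $\varepsilon=\lambda/(\gamma k)$ for a large constant $\gamma$. Delete the $O(k^2)$ vertices heavier than $\varepsilon$. While the remaining graph is not a circular-arc graph, find a corridor. Let $P$ be a lightest path from layers at most $0$ to layers at least $m$, with fewest vertices subject to this. It is a thread.

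If $P$ has weight at most $\lambda$, then $P$ and boundedly many further vertices form an obstruction. This follows from (C3) in kinds 1 and 2, and from Lemma 2.6 in kind 3. The obstruction has weight at most $2\lambda$. We double the weights of its vertices and start a new attempt.

Otherwise, let $d(v)$ be the least weight of a path from layers at most $0$ to $v$. Let $d^-(v)$ be $d(v)$ minus the weight of $v$. By averaging, we can choose $x_1\in[0.1\lambda,0.2\lambda]$ and $x_2\in[0.8\lambda,0.9\lambda]$ such that each set $\{v:d^-(v)<x_i\le d(v)\}$ has at most $40k$ vertices. These two sets avoid $T$, and we delete them. Now
$$E=\{v: x_1\le d^-(v),\ d(v)<x_2\}$$
is a block. Indeed, no step enters it from the vertices with smaller distance, no step leaves it for those with larger distance, and (C2) applies to the vertices outside $N$.

We claim that an attempt creates at most $80k$ blocks. Maintain a partition of all vertices, initially with one part. By Lemma 2.5(2) applied to the earlier blocks, all but $O(k)$ vertices of $P$ lie in one part. Split that part by $E$. The path $P$ has weight at least $0.1\lambda-\varepsilon$ both inside and outside $E$. For large $\gamma$, both new parts thus have weight at least $\lambda/20=\mu/(80k)$. The claim follows, and a successful attempt deletes $O(k^2)$ vertices.

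After $t$ doublings, the total weight is at most $|V(G)|e^{t/(2k)}$. If a solution avoids $T$, one of its vertices has weight at least $2^{t/k}$. We can therefore reject after $O(k\log|V(G)|)$ attempts. ∎

The following construction is that of [2].

**Lemma 4.2.** *In polynomial time we can either reject $(G,k)$, or find a set $M_0$ of size $k^{O(1)}$ and a family $\mathcal T$ of $k^{O(1)}$ subsets of $M_0$ with the following properties. The graph $G-M_0$ is a circular-arc graph. Every solution meets every member of $\mathcal T$. Every obstruction that contains no member of $\mathcal T$ has more than $r$ vertices in $M_0$.*

*Proof.* Obtain $A_1$ from Lemma 4.1 with $T=\emptyset$. Given $A_i$, apply the lemma to $G-(A_i\setminus T)$ for each $i$-element set $T\subseteq A_i$. If it rejects, put $T$ into $\mathcal T$. Let $A_{i+1}$ be the union of $A_i$ and all sets returned. By induction, an obstruction containing no member of $\mathcal T$ has at least $i$ vertices in $A_i$. Take $M_0=A_{r+1}$. ∎

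A set $D$ is *admissible* if $|D|\le k$ and it meets every member of $\mathcal T$. Every obstruction of $G-D$ then has more than $r$ vertices in $M_0$. In particular, $G-D$ is clean. These properties persist if $M_0$ is enlarged.

## 5 Picking the relevant vertices

Fix a model of $H=G-M_0$. For $Z\supseteq M_0$, the endpoints of the arcs of $Z\setminus M_0$, together with one fixed point, divide the circle into *segments*.

Let $D$ be admissible, and let $Q$ be a tuple of vertices of $G-D$. A *copy* of $Q$ over $Z$ is a tuple in $G-D$ with the following properties.

* Entries in $Z$ are unchanged, and the other entries remain outside $Z$.
* Equalities and adjacencies among the entries, and adjacencies to $Z\setminus D$, are unchanged.
* The cyclic order of the endpoints of the entries and of the segments is unchanged.

**Lemma 5.1.** *For each constant $h$, we can compute from $Z$ a set $Z^+\supseteq Z$ of size $(|Z|+k)^{O(1)}$ in polynomial time, such that for every admissible $D$, every tuple of at most $h$ vertices of $G-D$ has a copy in $Z^+$. Moreover, we may require one chosen endpoint to stay in place or to move in a chosen direction within its segment.*

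*Proof.* The neighborhoods of a clean graph cannot cut out all subsets of a nine-vertex set. Otherwise this would happen in a circular-arc graph on at most $521$ vertices. But the positions of two endpoints among eighteen allow at most $18^2+1$ subsets, and the nine vertices themselves add at most nine.

Consider the zero-one vectors of adjacency to $Z\setminus D$ of the vertices of $G-D$. Every function on these vectors is a polynomial of degree at most eight, since a missing pattern on nine coordinates expresses their product in lower degree (see [18]).

Number the vertices of $G$. For each tuple, form the rational vector of all products that take, for each entry, one monomial of degree at most eight in its adjacencies to $Z$ and one power at most $k$ of its number. The dimension is polynomial in $|Z|+k$.

Group the tuples by their entries in $Z$, their internal equalities and adjacencies, and their cyclic order. There are polynomially many groups. For each group, endpoint, and direction, sort the tuples by that endpoint, furthest first, and greedily select a basis of their vectors. Add the selected tuples to $Z$.

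Given $D$ and $Q$, multiply two polynomials for each entry: the indicator of the desired adjacency to $Z\setminus D$, and the univariate polynomial whose roots are the numbers of $D$. The product is a linear functional. It is nonzero exactly on those tuples in the group of $Q$ that are copies of $Q$. The vector of $Q$ is spanned by selected vectors that come no later, so one of these belongs to a copy. ∎

Starting from $M_0$, we apply Lemma 5.1 for a bounded number of *rounds*. Vertices of the current set are *marked*. The marked sets do not depend on $D$.

For the analysis, fix an admissible $D$ such that $F=G-D$ is not a circular-arc graph, and take a corridor from Theorem 2.7. Choose bounded numbers $d_1\ll d_2\ll\dots\ll d_7$, each sufficiently large in terms of the earlier ones and the constants of Section 2. We work at a distance of about $d_7$ or more from the ends of the corridor.

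The bridge contains many vertices of $M_0$, and hence many of one color in widely separated layers. One round gives the other color where a gauge needs it. In kinds 1 and 2, copy a neighbor in $L$ of each of these vertices. In kind 3, copy a vertex of the other color between each consecutive pair. Each copy distinguishes the same marked vertices as its original, which fixes its color and its approximate place.

So we have many widely separated marked gauges. By Proposition 2.3, *a copy of a bounded walk that starts at a marked vertex is again a walk of $L$*, as long as it stays away from the ends. In kind 3 this uses a gauge below the walk. The symmetric statement holds for walks that end at a marked vertex.

We also need an observation about arcs. Suppose that $t,y\in V(H)$ are adjacent, and that the arc of $y$ is not contained in that of $t$. Then the arc of $y$ contains an endpoint of $t$. Copy $t$ to $t'$, moving this endpoint outward. Then

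$$t'\not\perp t\quad\text{implies}\quad t'\not\perp y. \tag{3}$$

Indeed, $t'$ contains the old endpoint. If $t$ lies inside a segment, this holds because $t'$ meets $t$. Otherwise it holds because both arcs enter the segment from the same end.

**Lemma 5.2.** *Let $x$ be a marked vertex in layer $i$, above a marked gauge if the kind is 3, and let $d\le d_6$. After boundedly many rounds, some marked shortest path leads from $x$ to a vertex in layer $i+d$.*

*Proof.* It suffices to mark a vertex at bounded distance from $x$ in a layer at least $i+d$. We can then copy a shortest path to it and truncate the copy.

In kind 3, take $u\in U$, $w\in W$, and $u'\in U$ in layers $i+d+1$, $i+d+3$, and $i+d+5$. We may assume that they are unmarked, and hence in $H$. The arc of $u$ meets those of $w$ and $u'$, while $u'\perp w$. Copy a path from $x$ to $w$ as in (3), with $t=w$ and $y=u$. The copy of $w$ lies in the clique $W$, so it is adjacent to $u$. Its layer is therefore at least $i+d$.

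In kinds 1 and 2, take a shortest path from $x$ ending in a bead $e$ at layer $i+d+10$. Let $x'$ be its last marked vertex. We may assume that $\ell(x')<i+d$. Call the next four or five vertices, chosen to end in a bead, the *leg*.

Copy the leg in two successive rounds. If the leg touched neither copy, the three legs would be pairwise non-touching. Any two of their end beads would be joined through $x'$ by a walk touching neither the third nor an anchor. This contradicts Proposition 2.1 in a model of this bounded set, cut at the anchor. Hence there is a bounded walk in $H$ from a marked bead to $e$.

Let $\xi$ be the left endpoint of the vertex of color $U$ in $e$, which we may assume is unmarked. The footprint of the walk contains the part of a segment from one of its ends to $\xi$. Copy the walk, moving $\xi$ away from that end. The footprint of the copy contains the old point $\xi$, so the copy touches $e$. ∎

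**Lemma 5.3.** *After boundedly many rounds there are marked vertices $x_0,x_1\in N$ such that $\ell(x_0)$ and $m-\ell(x_1)$ are bounded and at least $d_7$.*

*Proof.* By symmetry we consider $x_1$. Take the highest vertex $x\in M_0\cap N[0,m-d_7]$. If it is within $d_6$ layers of $m-d_7$, we are done. Otherwise, the layers above $x$ and up to $m-d_7$ lie in $H$. Extend the upper cap backward, so that it starts with a bead $e$ at layer $m-d_7-d_1$. We copy the cap so that the copy starts in $N$, far from the lower end and below layer $m-d_7$.

In kinds 1 and 2, Lemma 5.2 gives a marked bead $d_1$ layers above $x$, and a walk in $H$ joins it to $e$. Define $\xi$ as in the preceding proof, but now move it *toward* the end of the segment reached by the footprint. The copy of $e$ touches the walk, so it lies in $N$ by Proposition 2.3.

In kind 3, let $t$ be the vertex of color $U$ in $e$, and take $y\in W$ two layers higher. The vertex $y$ is adjacent to $t$ and to a non-neighbor of $t$ two layers below $t$. Copy the cap as in (3). The copy $t'$ is nonadjacent to the $W$-vertices of the lower gauges. It is thus in $U$, or adjacent to $t$ by (C2). So $t'\not\perp y$, which gives $t'\in U$ and $\ell(t')\le\ell(y)+1$.

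Suppose that the copy started further from the upper end than the length of the cap. By Proposition 2.3, its whole walk would lie in $N[0,m]$. This contradicts each form of cap. In (a), $q$ is unchanged and violates (C2). In (b), the copy of $q$ has distant non-neighbors in $N$, so it lies outside $N$ and violates (C2). In (c), it is nonadjacent to a vertex of $W$ but adjacent to much lower vertices of $W$, contrary to (C1) and (C2). Hence the first vertex of the copy can serve as $x_1$. ∎

By Lemma 5.2, we next mark two *end paths*: shortest paths that cross the $d_6$ layers below $x_0$ and above $x_1$. Let $M$ be the marked set after a fixed number of rounds sufficient for all steps so far.

Consider the layers from $\ell(x_0)$ to $\ell(x_1)$ that meet $M$. Choose one vertex of $M$ in each, including $x_0$ and $x_1$. Let $\alpha<\beta$ be two consecutive such layers. If $\beta-\alpha\le3d_6$, we mark a shortest path between the chosen vertices.

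Otherwise we call $(\alpha,\beta)$ a *stretch*, and define its *zones* by
$$X^j=N[\alpha+d_j,\ \beta-d_j].$$
They avoid $M$, and hence lie in $H$. We mark two *access paths*: a shortest path from the chosen vertex of layer $\alpha$ to a vertex $p$ in layer $\alpha+d_6$, and a shortest path from a vertex $q$ in layer $\beta-d_6$ to the chosen vertex of layer $\beta$. After one further round, let $Z$ be the marked set.

**Lemma 5.4.** *Choose a $p$–$q$ walk in the zone $X^4$ of each stretch. Then $Z\setminus D$ contains a frame with a bridge whose vertices lie in $Z\setminus D$ or on the chosen walks. On this bridge, no vertex outside $Z$ is within six places of a vertex of $M_0$.*

*Proof.* The marked paths and the chosen walks form a walk that crosses all but boundedly many layers. In kinds 1 and 2, extend it to the source and the sink by bounded walks.

In kind 3, shorten it to a thread and apply Lemma 2.6. The thread has boundedly many vertices of $M_0$ in any bounded range of layers, so admissibility excludes the first outcome.

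In all kinds we obtain a bridge of the required form, apart from two bounded end parts. In the last round, copy these parts together with the frame. The copy is a frame, and all conditions involving marked vertices are preserved. It remains to show that a copied anchor touches no chosen walk.

If it did, Proposition 2.3 would place it in $X^3$. Both it and the original anchor would then lie in $H$. Apply Lemma 2.4(1) with beads of the two access paths. It gives a union of segments that contains the trace of the copy and is covered by the footprint of a walk of $L$. The corresponding endpoints of the original anchor lie in the same segments. So the original anchor touches this walk, contrary to Theorem 2.7.

The last assertion holds because $X^4$ is far from $M$ and from the two end parts. ∎

## 6 The kernel

The middle of a stretch can be described by boundedly many marked vertices. Its *walls* are the parts of the access paths in layers $[\alpha+d_4,\alpha+d_5-2]$ and $[\beta-d_5+2,\beta-d_4]$.

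Its *link* is the following digraph $\Lambda$. Take all vertices of $G$ outside the walls whose adjacency to the walls is that prescribed by (C1) for a vertex of $X^5$. Color them accordingly, and include all steps. In kind 1 the two colors have the same adjacency, and the steps are simply the non-edges. A link is determined by the kind and the colored walls, so there are only $k^{O(1)}$ possible triples $(\Lambda,p,q)$.

**Proposition 6.1.** *Every walk from $p$ in $\Lambda-D$ is a walk of $L$ inside $X^4$. If a set $K$ avoids $Z$ and meets all $p$–$q$ paths of $\Lambda-D$, then it meets every walk of $L$ from below $X^5$ to above $X^5$.*

*Proof.* In kinds 1 and 2, a walk from $p$ stays in $L$ by Proposition 2.3, and it cannot pass a wall by Lemma 2.4(2). In kind 3, every vertex of $\Lambda-D$ distinguishes equally colored vertices of the two walls, which determines its place and its color.

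A walk crossing $X^5$ has a subwalk that crosses it from the inside, and this subwalk lies in $\Lambda$. In kinds 1 and 2, it touches both access paths inside $X^5$. In kind 3, $p$ steps to one of its first two vertices, and one of its last two steps to $q$. In all kinds, adding marked vertices gives a $p$–$q$ walk. ∎

The next lemma is the reason why different stretches can be cut independently. We use primes for the objects of the second corridor.

**Lemma 6.2.** *Let $D\subseteq D'$ be admissible sets with $D\cap Z=D'\cap Z$. Consider a stretch of $G-D$ and a stretch of $G-D'$. If $D'$ meets all $p$–$q$ paths of the link of the first stretch, then $X^3\cap X'^3=\emptyset$.*

*Proof.* Suppose that $v\in X^3\cap X'^3$. Both graphs contain the same marked vertices.

We first note how threads are *trapped*. Suppose that a long thread of one stretch lies in zone 2 of the other. Each vertex prolonging it then lies within one layer of the range it occupies there, as long as this range stays in zone 1. Otherwise, consider the subgraph induced by the thread, the new vertex, and a distant piece of an end path. The thread, divided by the colors of the other corridor, is a block of this subgraph, contrary to Lemma 2.5(1). In particular, the thread cannot reach $M$ in $O(d_1)$ further steps.

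In $L'$, take a shortest path $P^+$ from $v$ to a vertex of $M$ in layer $\beta'$, and a shortest path $P^-$ to $v$ from a vertex of $M$ in layer $\alpha'$. Follow both away from $v$. By trapping,

$$\text{each of them leaves } X^2 \text{ before it leaves } X'^1. \tag{4}$$

*Case 1: neither corridor has kind 3.* We claim that, in $G-D'$, a vertex $x\in X^1\cap X'^1$ has the same neighbors in $L$ and in $L'$. By symmetry, suppose that $xe$ is a step of $L'$ only.

If the first kind is 2 and $x\in W$, then $x$ is adjacent to $e$ and to all of $M\setminus D$, which is incompatible with the step $xe$ of $L'$. Otherwise, the first end paths contain many well-spaced vertices of the color of $x$. One of them, say $y$, has the same adjacency as $x$ to $e$ and to a second gauge inside $M$. By Proposition 2.3, $ye$ is a step of $L'$. This puts $y\in M$ inside the second stretch, and the claim follows.

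By (4), the parts of $P^-$ and $P^+$ from $v$ until they leave $X^2$ are therefore walks of $L$. If they leave at opposite ends, they contradict Proposition 6.1. If they leave at the same end, then by Lemma 2.4(2) they touch near that end, far from $v$. By the claim they also touch there in $L'$. This is impossible for shortest paths that run in opposite directions.

*Case 2: both corridors have kind 3.* After reversals, we may assume that $v\in U\cap U'$. Every vertex of $U'$ in layers $\alpha'+2$ to $\beta'-2$ has the same adjacency to $M\setminus D$ as $v$. It therefore belongs to $U$ and lies between the first end paths. Every vertex of $W'\cap X'^1$ distinguishes two such vertices, so it belongs to $W$.

Inside $X'^1$, the paths $P^-$ and $P^+$ are thus threads of $L$, and hence steady. By (4), they form a walk from below $X^2$ to above $X^2$, contradicting Proposition 6.1.

*Case 3: exactly one corridor has kind 3.* Call it $A$, and call the other $B$. On each access path of $A$, consider the vertices in zone 1 but not in zone 2 whose $A$-color differs from that of $v$.

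On neither path can all of them be joined to $v$ by steps of $B$. If they were, they would all have the same $B$-color, since $M$ distinguishes them from $v$. The path vertices between them distinguish two of them, and so would also lie near $v$ in $B$. The access path would be trapped before reaching $M$.

So we can choose such vertices $e^-$ and $e^+$, one on each path, that are not joined to $v$ by steps of $B$. In $A$, the vertex $v$ distinguishes them. It is therefore not a $W$-vertex of a corridor $B$ of kind 2. Hence some vertex $y\in M$ on an end path of $B$ has the same adjacency to $e^-$ and $e^+$ as $v$. Then $y$ distinguishes them, and so lies inside the stretch of $A$, a contradiction. ∎

We use the cut-covering lemma in the following form.

**Theorem 6.3** (Kratsch and Wahlström [12])**.** *Given a digraph and a set $T$ of terminals, one can find $O(|T|^3)$ vertices that contain, for all $A,B,R\subseteq T$, a minimum $A$–$B$ vertex cut of the digraph with $R$ deleted. Cuts may contain terminals. The algorithm takes randomized polynomial time and has exponentially small failure probability.*

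For every possible link, replace each of its vertices in $Z$ by $k+1$ twins, and apply Theorem 6.3 with these twins as terminals. A minimum cut of size at most $k$ contains no twin. Let $Z^*$ consist of $Z$ and all other vertices returned. Its size is $k^{O(1)}$.

**Lemma 6.4.** *If $(G,k)$ has a solution and no application of Theorem 6.3 fails, then it has a solution inside $Z^*$.*

*Proof.* Let $S$ be a solution, and let $D_0=S\cap Z$, which is admissible. We construct sets $D_j=D_0\cup K_1\cup\dots\cup K_j$. For each $i$, the set $K_i\subseteq Z^*\setminus Z$ cuts the link of a stretch of $G-D_{i-1}$, the zones $X_i^3$ are pairwise disjoint, and
$$K_i\subseteq X_i^4,\qquad |K_i|\le|(S\setminus Z)\cap X_i^4|.$$
Thus $|D_j|\le|S|$, and $D_j$ is admissible.

Suppose that $G-D_j$ is not a circular-arc graph. By Lemma 5.4, it has a stretch in which $S$ meets every $p$–$q$ walk in $X^4$, since otherwise $G-S$ would contain a frame and a bridge. By Lemma 6.2, its zone $X^3$ is disjoint from all earlier zones $X_i^3$. Let $\Lambda$ be its link.

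We claim that no walk from $p$ in $\Lambda-D_0$ reaches an earlier cut. Otherwise, let $v\in K_i$ be the first such vertex, and let $e$ be its predecessor. By Proposition 6.1, $e\in X^4$. So $e$ and the walls of $\Lambda$ lie outside $X_i^3$.

If $v$ is a $W$-vertex of an earlier corridor of kind 2, it is adjacent to $e$ and to the walls, so $ev$ is not a step of $\Lambda$. Otherwise, an earlier access path has a marked vertex $t\in X_i^4$ of the same color as $v$. Neither $e$ nor the walls distinguish $t$ from $v$. Hence $et$ is a step of $\Lambda-D_j$, and $t\in X^4$, a contradiction. The claim follows.

Consequently, $(S\setminus Z)\cap X^4$ is a $p$–$q$ cut of $\Lambda-D_0$. Since $D_0\subseteq Z$, the set $Z^*$ contains a cut $K_{j+1}$ that is minimum among those avoiding $Z$. Every vertex of it lies on a $p$–$q$ path, so $K_{j+1}\subseteq X^4$. It is nonempty by (C3).

The construction therefore stops after at most $k$ steps, and it stops at a solution. ∎

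*Proof of Theorem 1.1.* Compute $Z^*$. Repeat the marking of Section 5 with $Z^*$ in place of $M_0$, obtaining a set $Z'$ of size $k^{O(1)}$. Enumerate all frames inside $Z'$.

Being a bridge for a given frame can be checked on six consecutive colored vertices at a time, together with their position modulo four. For each frame, form the digraph whose nodes are the valid windows of this form, and whose arcs shift a window by one place. Bridges correspond to paths from windows that begin with the source to windows that end with the sink, with the required parity in kind 3.

Discard every node that contains both a vertex of $Z^*$ and a vertex outside $Z'$. Then keep only the nodes inside $Z'$, and add an arc for every path whose internal nodes are not inside $Z'$. Such internal nodes contain no vertex of $Z^*$. The resulting digraphs have total size $k^{O(1)}$.

A set $D\subseteq Z^*$ of size at most $k$ is a solution if and only if

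1. it meets every member of $\mathcal T$; and
2. for every frame disjoint from $D$, deleting the nodes that meet $D$ leaves no path from a source window to a sink window.

Necessity follows from Lemma 4.2 and the fact that a frame with a bridge is an obstruction. Conversely, (1) makes $D$ admissible. If $G-D$ were not a circular-arc graph, Lemma 5.4 would give a frame and a bridge violating (2).

Deciding whether such a set $D$ exists is a problem in NP, and our instance of it has $k^{O(1)}$ bits. Since circular-arc vertex deletion is NP-complete, we can transform it in polynomial time into an instance of that problem of size $k^{O(1)}$. A positive answer always yields a solution for $(G,k)$. By Lemma 6.4, the converse holds unless an application of Theorem 6.3 fails. ∎

## 7 Concluding remarks

Randomness enters only through Theorem 6.3. A deterministic cut-covering algorithm with any polynomial size bound would make the kernel deterministic.

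We have not estimated the degree of the polynomial, which is very large: the modulator is built in $r$ stages, and every marking round raises the size to a constant power. The last reduction may also increase the parameter, unlike the kernel of [11]. It remains open whether circular-arc vertex deletion has a kernel of small degree that does not increase $k$.
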